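# THE PRINCIPAL FUNCTION OF A FERMI PROJECTION: HALL INDEX TIMES DEGREE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a projection on the plane whose kernel decays off the diagonal, and let $F=f_1+if_2$ be a bounded function. We show that if $F$ sweeps out finite area, in a sense matched to the decay of $P$, then $PM_{f_1}P$ and $PM_{f_2}P$ have a trace class commutator, and their Carey-Pincus principal function is the Hall index of $P$ times the degree of $F$. For rapidly decaying projections the class of functions is the largest possible. For switch functions we find the exact decay that is needed. As a special case we solve a problem of Thiang and Xia on higher Landau levels.

## 1. Introduction

Take an electron moving in the plane $\mathbb C$, and let $P$ be the Fermi projection of its Hamiltonian. Each bounded function $h$ gives a Toeplitz operator $T_h=PM_hP$ on the range of $P$. If $f_1,f_2$ are switch functions in two transversal directions, the Kubo formula for the Hall conductance is
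$$\sigma_{\rm Hall}(P)=-i\,\mathrm{tr}[T_{f_1},T_{f_2}].\tag{1.1}$$
The integer usually compared with it [2,3] is the Hall index
$$n(P)=\mathrm{index}(T_\Phi),\qquad \Phi(z)=z/|z|.$$

Thiang and Xia [19] studied the projection $P^{(\ell)}$ onto the Landau levels $0,\dots,\ell$. Their main theorem says that the principal function of the pair $T_{f_1},T_{f_2}$ is
$$-(\ell+1)\chi_S,\qquad S=\{x+iy:x,y\in[0,1]\}.\tag{1.2}$$
This determines the traces of all commutators of polynomials in the pair. Two questions remained. Thiang [17] asked whether a formula like (1.2) holds for lattice Hamiltonians. Problem 9.2 in [19] asks whether, for $\ell\ge1$, the real and imaginary parts of $\Phi$ also give a trace class commutator.

The single number (1.1) is well understood for more general $P$. Ludewig and Thiang proved its quantization for rapidly decaying projections and curved half-spaces [14], using Kitaev's determinant formula [8,13]; see also [15,18]. Drouot and Zhu [7] found that it depends on the half-spaces through an intersection number. Martinian and Stoiber [16] identified it, in all dimensions and for rapidly decaying $P$, with a degree times the standard index pairing.

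We determine the whole principal function, for general projections and for general symbols $F=f_1+if_2$. Our condition on $F$ concerns the areas of the triangles with vertices $F(u),F(z),F(w)$, where $z,w$ are near $u$. When these areas are summable, $F$ has an integer-valued degree $\deg_F\in L^1(\mathbb C)$. For continuous $F$ it is the Brouwer degree. Our main result, Theorem 5.4, is that the principal function equals
$$n(P)\deg_F.\tag{1.3}$$
No translation invariance is assumed, and Theorem 5.5 covers disordered systems with a mobility gap.

Formula (1.3) contains (1.2) and answers both questions in the affirmative. In particular,
$$\mathrm{tr}[T_{\mathrm{Re}\,\Phi},T_{\mathrm{Im}\,\Phi}]=\frac{\ell+1}{2i}\quad\text{for }P=P^{(\ell)}.$$
The reason is that three points of the unit circle within distance $\varepsilon$ of each other span an area $O(\varepsilon^3)$.

The hypotheses are sharp in three senses.

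(i) A symbol gives a trace class commutator for every rapidly decaying $P$ if and only if it has polynomially bounded area (Theorem 8.2). So (1.3) holds for every symbol for which it makes sense for all such $P$.

(ii) Consider the projections whose kernel is $O(\rho(|z-w|))$, with $\rho$ non-increasing. The trace (1.1) exists for all of them if and only if $\int_0^\infty r\rho(r)\,dr<\infty$. If $r^2\rho(r)\to0$, it is quantized whenever it exists. For $\rho(r)=(1+r)^{-2}$ it can exist without being quantized (Theorems 6.1 and 8.3).

(iii) Fix one rapidly decaying $P$ with $n(P)\ne0$, for instance $P^{(\ell)}$. A symbol of order zero gives a trace class commutator if and only if its Jacobian is integrable at infinity (Theorem 7.3).

In [19] the principal function is read off from the Fredholm index, because the essential spectrum of $T_F$ is a null set. In our generality the essential spectrum can contain an open set. We therefore approximate $F$ by symbols whose essential spectra lie in polygons, with convergence of the commutators in trace norm. Sugahara [10] uses an approximation of symbols for the same purpose on the Hardy space. The view of the Hall conductance as a sum over triangles is Kitaev's [13], and the exponent $2$ is the threshold in his definition of a quasidiagonal matrix.

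We treat only the flat plane. We also do not describe all admissible symbols for a single fixed $P$, beyond (iii).

## 2. Local projections and the area of a symbol

Throughout, $\mathcal H$ is a separable Hilbert space on which the bounded Borel functions on $\mathbb C$ act through a spectral measure, $h\mapsto M_h$. Examples are $L^2(\mathbb C)$ and $\ell^2(\Lambda,\mathbb C^d)$ for a discrete set $\Lambda\subset\mathbb C$. We write $\chi_E$ for $M_{\chi_E}$, and $P$ is always an orthogonal projection.

The trace and Hilbert-Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$, and $(x\otimes y)h=\langle h,y\rangle x$. The letter $C$ denotes constants that may change from line to line. A *symbol* is an everywhere defined bounded Borel function $F=f_1+if_2$ with $f_1,f_2$ real. We set $\Phi(0)=1$.

Let $|x+iy|_\infty=\max\{|x|,|y|\}$ and $\Gamma=\mathbb Z+i\mathbb Z$. For $u\in\Gamma$ define the cell $Q_u=u+[-\frac12,\frac12)^2$, the square $B(u,r)=\{z:|z-u|_\infty\le r\}$, and the shells
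$$R(u,0)=B(u,1),\qquad R(u,j)=B(u,2^j)\setminus B(u,2^{j-1}),\quad j\ge1.$$
Put
$$X_{u,j}=\chi_{R(u,j)}P\chi_{Q_u},\qquad \kappa_j(u)=\|X_{u,j}\|_2.$$

**Definition 2.1.** A sequence $(c_j)_{j\ge0}$ of positive numbers is a *profile* of $P$ if $\kappa_j(u)\le2^{-j}c_j$ for all $u,j$. We call $P$ *rapidly decaying* if for every $M$ it has a profile of the form $C2^{-Mj}$.

Suppose that $P$ acts on $L^2(\mathbb C)$ with a kernel satisfying $|P(z,w)|\le C\rho(|z-w|)$, where $\rho$ is positive and non-increasing on $[0,\infty)$. Then $P$ has the profile
$$c_j=C4^j\rho(2^{j-2}).\tag{2.1}$$
It tends to $0$ exactly when $r^2\rho(r)\to0$, and it is summable exactly when $\int_0^\infty r\rho(r)\,dr<\infty$.

The kernel of $P^{(\ell)}$ on $L^2(\mathbb C)$ is bounded by a polynomial in $|z-w|$ times a Gaussian, so $P^{(\ell)}$ is rapidly decaying. So are the Fermi projections of gapped finite-range lattice Hamiltonians, whose kernels decay exponentially.

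Write $p\wedge q=\mathrm{Im}(\bar pq)$.

**Definition 2.2.** For a symbol $F$, $u\in\Gamma$ and $r,s\ge1$, set
$$a_F(u;r,s)=\sup\{|(F(z)-F(u))\wedge(F(w)-F(u))|:z\in B(u,r),\ w\in B(u,s)\},$$
$$\mathcal A_F(r,s)=\sum_{u\in\Gamma}a_F(u;r,s).$$
We say that $F$ has *polynomially bounded area* if $\mathcal A_F(r,r)\le Cr^M$ for some $C,M$ and all $r\ge1$.

For an integer $N\ge1$, let $\zeta_1,\dots,\zeta_{8N}$ be the lattice points of $\partial B(0,N)$ in counterclockwise order. Let $\gamma_N$ be the closed polygon through $F(\zeta_1),\dots,F(\zeta_{8N})$.

**Lemma 2.3.** *Suppose that $\mathcal A_F(1,1)<\infty$. Then $\mathrm{wind}(\gamma_N,\cdot)$ converges, a.e. and in $L^1(\mathbb C)$, to an integer-valued function $\deg_F$ with bounded support.*

*If $F$ is continuous, then for a.e. $\lambda$ and all large $N$, $\deg_F(\lambda)$ is the Brouwer degree of $F$ on $B(0,N)$ at $\lambda$. If $F$ is $C^1$ and its Jacobian $J_F$ is integrable, then $\int h\deg_F\,dA=\int(h\circ F)J_F\,dA$ for every continuous $h$.*

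*Proof.* Let $K$ be the closure of $F(B(u,1))-F(u)$, and let $a=a_F(u;1,1)$. If $a=0$, then $K$ lies on a line. Otherwise choose $p,q\in K$ with $|p\wedge q|=a$. By Cramer's rule, $K\subset\{xp+yq:|x|,|y|\le1\}$. So the convex hull $K_u$ of $F(B(u,1))$ has area at most $4a$. Hence a.e. $\lambda$ lies in only finitely many $K_u$.

Almost everywhere, $\mathrm{wind}(\gamma_N,\cdot)$ is a sum over the unit lattice squares in $B(0,N)$. Each square contributes the winding number of the quadrilateral through the values of $F$ at its corners. If $u$ is one of the corners, this contribution is bounded by $2\chi_{K_u}$ in modulus. The first assertion follows.

Let $F$ be continuous, and let $\lambda$ lie in finitely many $K_u$. For large $N$, the straight-line homotopy from $F|_{\partial B(0,N)}$ to $\gamma_N$ avoids $\lambda$. This gives the second assertion, and the third follows from the area formula. $\square$

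## 3. Trace class commutators

Let $D(F)=[[M_{f_1},P],[M_{f_2},P]]$. As in [19, (1.4)], expansion gives
$$[T_{f_1},T_{f_2}]=PD(F).$$
Define
$$D_{u,j,k}(F)=[M_{f_1},X_{u,j}][M_{f_2},X_{u,k}^*]-[M_{f_2},X_{u,j}][M_{f_1},X_{u,k}^*].$$
This operator depends only on the restriction of $F$ to $B(u,2^{\max\{j,k\}})$. Insert $1=\sum_u\chi_{Q_u}$ between the two factors of each product in $D(F)$, and use $P\chi_{Q_u}=\sum_jX_{u,j}$. We obtain
$$D(F)=\sum_u\sum_{j,k}D_{u,j,k}(F),\tag{3.1}$$
as an iterated weak limit.

The two products in $D_{u,j,k}(F)$ must be estimated together, in coordinates adapted to $F$.

**Lemma 3.1.** *If $\kappa_j(u)$ and $\kappa_k(u)$ are finite, then*
$$\|D_{u,j,k}(F)\|_1\le12\,a_F(u;2^j,2^k)\,\kappa_j(u)\kappa_k(u).$$

*Proof.* Adding a constant to $F$ does not change $D_{u,j,k}(F)$. Composing $F$ with a real-linear map multiplies it by the determinant. So assume $F(u)=0$. Put $B=B(u,2^j)$, $B'=B(u,2^k)$ and $a=a_F(u;2^j,2^k)$. For real $h$ we have
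$$\|[M_h,X_{u,j}]\|_2\le2\kappa_j(u)\sup_B|h|,\tag{3.2}$$
and similarly for $X_{u,k}^*$ and $B'$.

If $a=0$, then either $F$ vanishes on one of $B,B'$, or $F(B\cup B')$ lies on a line through $0$. In both cases $D_{u,j,k}(F)=0$.

If $a>0$, choose $p\in\overline{F(B)}$ and $q\in\overline{F(B')}$ with $|p\wedge q|=a$. Write $F=h_1p+h_2q$ with $h_1,h_2$ real. On $B$ we have $a|h_1|=|F\wedge q|\le a$, and on $B'$ we have $a|h_2|=|p\wedge F|\le a$. For $z\in B$ and $w\in B'$ we also have
$$|h_1(z)h_2(w)-h_2(z)h_1(w)|\le1.$$
Therefore
$$\sup_B|h_1|\,\sup_{B'}|h_2|\le1,\qquad \sup_B|h_2|\,\sup_{B'}|h_1|\le2.$$
Since $D_{u,j,k}(F)=\pm aD_{u,j,k}(h_1+ih_2)$, the lemma follows from (3.2). $\square$

Summing over $u,j,k$ gives the following.

**Proposition 3.2.** *If $P$ has the profile $(c_j)$, then*
$$\|D(F)\|_1\le12\sum_{j,k}2^{-j-k}c_jc_k\,\mathcal A_F(2^j,2^k).$$
*When the right-hand side is finite, (3.1) converges absolutely in trace norm. In particular, $[T_{f_1},T_{f_2}]$ is in the trace class if $\sum c_j<\infty$ and $\mathcal A_F(r,s)\le Crs$.*

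## 4. Fredholm index

**Lemma 4.1.** *If $P$ has a profile tending to $0$, then $[M_\Phi,P]$ is compact, and so is $P\chi_E$ for every bounded Borel set $E$.*

*Proof.* The second assertion holds because $\|P\chi_{Q_u}\|_2^2=\sum_j\kappa_j(u)^2<\infty$.

Let $V,W$ be closed cones with $V\cap W=\{0\}$. There is a $\delta>0$ such that $|z-w|_\infty\ge\delta\max\{|z|_\infty,|w|_\infty\}$ on $V\times W$. Set $Y_{l,m}=\chi_{V\cap R(0,l)}P\chi_{W\cap R(0,m)}$.

There is an $L$, depending only on $\delta$, with the following property: if $Q_u$ meets $W$, then $V\cap R(0,l)$ meets only shells $R(u,j)$ with $j\ge l-L$. Hence
$$\|Y_{l,m}\|_2^2\le C4^m\sum_{j\ge l-L}4^{-j}c_j^2\qquad(l\ge m).\tag{4.1}$$
Taking adjoints gives the symmetric bound for $m\ge l$.

For fixed $d\in\mathbb Z$, the operator $\sum_mY_{m+d,m}$ is thus an orthogonal sum of compact operators whose norms tend to $0$. Its norm is at most $C2^{-|d|}$. Summing over $d$ shows that $\chi_VP\chi_W$ is compact.

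We finish with the argument of Kasparov's lemma [12]. Let $h$ be the real or imaginary part of $\Phi$. Fix an integer $M$, and put $E_i=\{i/M\le h<(i+1)/M\}$ and $h_M=\sum_i(i/M)\chi_{E_i}$. Then
$$[M_{h_M},P]=\sum_{i,i'}\frac{i-i'}{M}\chi_{E_i}P\chi_{E_{i'}}.$$
The terms with $|i-i'|\ge2$ are compact by the above. The sum of the others has norm at most $2/M$. Since $|h-h_M|\le1/M$, the essential norm of $[M_h,P]$ is at most $4/M$. Now let $M\to\infty$. $\square$

By the Stone-Weierstrass theorem, $[M_{\psi\circ\Phi},P]$ is then compact for every $\psi\in C(\mathbb T)$. So $\psi\mapsto T_{\psi\circ\Phi}$ is a homomorphism modulo compact operators, and $n(P)$ is defined. A nowhere vanishing $\psi$ is homotopic to a power of $z$. Hence $T_{\psi\circ\Phi}$ is Fredholm for such $\psi$, with
$$\mathrm{index}(T_{\psi\circ\Phi})=n(P)\,\mathrm{wind}(\psi,0).\tag{4.2}$$

**Definition 4.2.** A symbol $F$ is *polygonal*, with vertices $p_1,\dots,p_m$ ($m\ge3$, indices mod $m$), if there are distinct points $\omega_1,\dots,\omega_m\in\mathbb T$ in counterclockwise order with the following property. If a closed arc $I$ contains $\omega_i$ and no other $\omega_{i'}$, then $F(z)$ lies on the segment $[p_{i-1},p_i]$ for all sufficiently large $z$ with $\Phi(z)\in I$.

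The next proof adapts the classical argument for locally sectorial symbols [6].

**Proposition 4.3.** *Suppose that the conclusions of Lemma 4.1 hold. Let $F$ be polygonal, and let $\gamma$ be the closed polygon through its vertices. For $\lambda\notin\gamma$, the operator $T_F-\lambda$ is Fredholm and*
$$\mathrm{index}(T_F-\lambda)=n(P)\,\mathrm{wind}(\gamma,\lambda).$$

*Proof.* Parametrize $\gamma$ by $\mathbb T$ so that it equals $p_i$ on the middle third of the arc $(\omega_i,\omega_{i+1})$, and runs along the sides of the polygon in between. Let $I_i$ be the open arc around $\omega_i$ that extends two thirds of the way to each neighbour. These arcs cover $\mathbb T$, and $\gamma(I_i)\subset[p_{i-1},p_i]$.

Choose $v_i\in\mathbb T$ and $\delta>0$ such that $\mathrm{Re}(\bar v_i(p-\lambda))\ge\delta$ for $p\in[p_{i-1},p_i]$. Let $(\theta_i)$ be a continuous partition of unity subordinate to $(I_i)$, and put $\psi=\sum\theta_iv_i$. Then $\mathrm{Re}(\bar\psi(\gamma-\lambda))\ge\delta$. So $\psi$ does not vanish, and $\mathrm{wind}(\psi,0)=\mathrm{wind}(\gamma,\lambda)$.

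Similarly, $G=(\bar\psi\circ\Phi)(F-\lambda)$ satisfies $\mathrm{Re}\,G\ge\delta$ outside a bounded set. Thus $T_G$ is a compact perturbation of an operator with real part at least $\delta$, and it is Fredholm of index $0$. Finally, $T_G$ differs from $T_{\bar\psi\circ\Phi}(T_F-\lambda)$ by a compact operator. Apply (4.2) to $\bar\psi$. $\square$

## 5. The principal function

We use the following theorem of Helton-Howe [11] and Carey-Pincus [4,5], in the form given in [19, (6.1), (6.2)]. Let $A,B$ be bounded self-adjoint operators with $[A,B]$ in the trace class. There is a compactly supported $g\in L^1(\mathbb C)$, the *principal function*, such that
$$\mathrm{tr}[p(A,B),q(A,B)]=\frac{-1}{2\pi i}\int\{p,q\}\,g\,dA\tag{5.1}$$
for all $p,q\in\mathbb C[x,y]$. Here $\{p,q\}=p_xq_y-p_yq_x$. Moreover,
$$g(\lambda)=\mathrm{index}(A+iB-\lambda)\quad\text{for a.e. }\lambda\text{ outside the essential spectrum of }A+iB.\tag{5.2}$$
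Formula (5.1) determines all moments of $g$, and hence $g$ itself.

In this section $(c_j)$ is a positive, non-increasing, summable sequence, and $F$ satisfies
$$\sum_{j,k\ge0}2^{-j-k}c_jc_k\,\mathcal A_F(2^{j+2},2^{k+2})<\infty.\tag{5.3}$$

Fix $N\ge2$. Define $\nu$ by $2^\nu\le N<2^{\nu+1}$, and write $\langle x\rangle=\min\{\max\{x,0\},\nu\}$. Let
$$\sigma(z)=t(z)z,\qquad t(z)=\frac{N}{\max\{N,|z|_\infty\}},$$
so that $\sigma$ is the radial retraction onto $B(0,N)$. We have $\sigma(z)-\sigma(u)=t(u)(z-u)+(t(z)-t(u))z$. Each term has norm at most $t(u)|z-u|_\infty$, so
$$|\sigma(z)-\sigma(u)|_\infty\le2t(u)|z-u|_\infty.\tag{5.4}$$

Put $\tau(z)=z$ for $z\in B(0,N)$. For other $z$, put $\tau(z)=\zeta_i$ when $\sigma(z)\in[\zeta_i,\zeta_{i+1})$. Thus $|\tau-\sigma|_\infty\le1$. The symbol
$$F_N=F\circ\tau$$
is polygonal, with $\omega_i=\Phi(\zeta_i)$ and polygon $\gamma_N$. By (5.4),
$$a_{F_N}(u;2^j,2^k)\le a_F(u;2^{j+2},2^{k+2})\qquad(|u|_\infty\le N).\tag{5.5}$$

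The main task is to control the area created outside the square, namely
$$E_N=\sum_{|u|_\infty>N}\sum_{j,k}2^{-j-k}c_jc_k\,a_{F_N}(u;2^j,2^k).$$
For $\zeta\in\{\zeta_1,\dots,\zeta_{8N}\}$ and $m\ge0$, let
$$\Gamma(\zeta,m)=\{u\in\Gamma:2^mN<|u|_\infty\le2^{m+1}N,\ \tau(u)=\zeta\}.$$

**Lemma 5.1.** *For $j\le k$,*
$$\sum_{u\in\Gamma(\zeta,m)}a_{F_N}(u;2^j,2^k)\le10N\,2^{m+\min\{j,m\}}\,a_F\big(\zeta;2^{\langle j-m\rangle+2},2^{\langle k-m\rangle+2}\big).$$
*The left-hand side vanishes if $k\le m-3$.*

*Proof.* Let $u\in\Gamma(\zeta,m)$ and $z\in B(u,2^j)$. By (5.4), $|\tau(z)-\zeta|_\infty\le2+2^{j-m+1}$. Also $|\tau(z)-\zeta|_\infty\le2N\le2^{\nu+2}$. Hence $\tau(z)\in B(\zeta,2^{\langle j-m\rangle+2})$, and the same holds with $k$ in place of $j$. So every term on the left is at most the value of $a_F$ on the right. It remains to count the nonzero terms.

Write $\zeta=\zeta_i$. The set $\Gamma(\zeta,m)$ lies on $2^mN$ curves $\partial B(0,L)$. On each of them, $\sigma$ sends consecutive lattice points to points at distance $N/L\ge2^{-m-1}$. So each curve contains at most $2^{m+1}$ points of $\Gamma(\zeta,m)$. This is enough when $j\ge m-2$.

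Suppose that $j\le m-3$. Then $B(u,2^j)$ misses $B(0,N)$, and $\sigma$ maps it into the part of $\partial B(0,N)$ within distance $2^{j-m+1}\le1/4$ of $\sigma(u)$. Therefore $\tau$ takes at most two values on $B(u,2^j)$. It takes only one, in which case the term vanishes, unless $\sigma(u)$ is within $2^{j-m+1}$ of $\zeta_i$ or $\zeta_{i+1}$. This leaves at most $2(2^{j+2}+1)\le10\cdot2^j$ points on each curve.

If $k\le m-3$, the same argument shows that $F_N$ takes at most two values on $B(u,2^k)$. Then every term vanishes. $\square$

Put $\hat c_k=\sum_{i\ge k}c_i$ and $w_\nu=\max_{k\le\nu}\hat c_k/c_k$.

**Lemma 5.2.** $\sum_\nu1/w_\nu=\infty$.

*Proof.* Let $t_k=\hat c_k/c_k$. Since $c_{k+1}\le c_k$, we have $t_{k+1}\ge t_k-1$. Hence $t_\nu\ge w_\nu-\nu$.

Suppose that $\sum1/w_\nu<\infty$. Since $w_\nu$ is non-decreasing, $w_\nu/\nu\to\infty$. So $t_\nu\ge w_\nu/2$ for large $\nu$, and $\sum1/t_\nu<\infty$. But $\sum_{k\ge\nu}1/t_k\ge\sum_{k\ge\nu}c_k/\hat c_\nu=1$ for every $\nu$, which is a contradiction. $\square$

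**Lemma 5.3.** *Every $E_N$ is finite, and $\liminf_{N\to\infty}E_N=0$.*

*Proof.* By Lemma 5.1 and the symmetry between $j$ and $k$,
$$E_N\le20N\sum_\zeta\sum_{m\ge0}\ \sum_{j\ge0}\ \sum_{k\ge\max\{0,m-2\}}2^{-\max\{j-m,0\}}c_j\cdot2^{m-k}c_k\cdot a_F\big(\zeta;2^{\langle j-m\rangle+2},2^{\langle k-m\rangle+2}\big).$$
Group the terms according to $j'=\langle j-m\rangle$ and $k'=\langle k-m\rangle$.

For each $m$ and $j'$,
$$\sum_{j:\,\langle j-m\rangle=j'}2^{-\max\{j-m,0\}}c_j\le C2^{-j'}c_{j'}.$$
For $j'=0$ this holds because the sum is at most $\hat c_0$. For $0<j'\le\nu$ it follows from monotonicity.

For each $k'$,
$$\sum_m\ \sum_{k\ge m-2:\,\langle k-m\rangle=k'}2^{m-k}c_k\le7\cdot2^{-k'}\hat c_{k'}\le7w_\nu2^{-k'}c_{k'}.$$
Indeed, $k-m$ ranges over $\{-2,-1,0\}$ if $k'=0$, equals $k'$ if $0<k'<\nu$, and is at least $\nu$ if $k'=\nu$.

Consequently $E_N\le CNw_\nu b_N$, where $C$ is independent of $N$ and
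$$b_N=\sum_{\zeta\in\Gamma,\ |\zeta|_\infty=N}\ \sum_{j,k}2^{-j-k}c_jc_k\,a_F(\zeta;2^{j+2},2^{k+2}).$$
By (5.3), $\sum_Nb_N<\infty$. By Lemma 5.2, $\sum_N1/(Nw_\nu)\ge\sum_{\nu\ge1}1/(2w_\nu)=\infty$. Hence $\liminf Nw_\nu b_N=0$. $\square$

**Theorem 5.4.** *Suppose that $P$ has a non-increasing summable profile $(c_j)$, and that the symbol $F=f_1+if_2$ satisfies (5.3). Then $[T_{f_1},T_{f_2}]$ is in the trace class, and the principal function of the pair is $n(P)\deg_F$. That is, for all $p,q\in\mathbb C[x,y]$,*
$$\mathrm{tr}[p(T_{f_1},T_{f_2}),q(T_{f_1},T_{f_2})]=\frac{-n(P)}{2\pi i}\int\{p,q\}\deg_F\,dA.\tag{5.6}$$
*In particular, this holds whenever $P$ is rapidly decaying and $F$ has polynomially bounded area.*

*Proof.* By Proposition 3.2, (5.5) and Lemma 5.3, the operators $D(F)$ and $D(F_N)$ are in the trace class. By Proposition 4.3, the essential spectrum of $T_{F_N}$ lies in the null set $\gamma_N$. That proposition and (5.2) show that the principal function for $F_N$ is $n(P)\,\mathrm{wind}(\gamma_N,\cdot)$.

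Let $N\to\infty$ along a sequence on which $E_N\to0$. By (3.1) and Lemma 3.1,
$$\|D(F_N)-D(F)\|_1\le\sum_{|u|_\infty\le N}\sum_{j,k}\|D_{u,j,k}(F_N)-D_{u,j,k}(F)\|_1+\sum_{|u|_\infty>N}\sum_{j,k}\|D_{u,j,k}(F)\|_1+12E_N.$$
Each term of the first sum vanishes for large $N$. By (5.5) it is dominated by $24\kappa_j(u)\kappa_k(u)\,a_F(u;2^{j+2},2^{k+2})$, which is summable. The second sum is the tail of a convergent series. So $D(F_N)\to D(F)$ in trace norm.

Also $F_N\to F$ pointwise and boundedly. Hence the real and imaginary parts of $T_{F_N}$ converge strongly to $T_{f_1}$ and $T_{f_2}$.

Now $[p(A,B),q(A,B)]$ is a fixed linear combination of terms $W_1[A,B]W_2$, where $W_1,W_2$ are words in $A,B$. So the left-hand side of (5.1) for $F_N$ converges to the one for $F$. By Lemma 2.3, the right-hand side converges to the right-hand side of (5.6).

For the last assertion, take $c_j=C2^{-(M+1)j}$, where $\mathcal A_F(r,r)\le Cr^M$ and $M\ge0$. $\square$

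In a mobility gap the decay of $P$ is available only on average; see [1,9]. That is enough.

**Theorem 5.5.** *Let $P$ be a random projection with $\mathbb E\,\kappa_j(u)^2\le4^{-j}c_j^2$ for all $u,j$, where $(c_j)$ is positive, non-increasing and summable. For each symbol satisfying (5.3), the conclusions of Theorem 5.4 hold almost surely.*

*Proof.* Each $P\chi_{Q_u}$ is almost surely Hilbert-Schmidt. Estimate (4.1) holds in expectation, and summing it over $l,m$ gives $\mathbb E\|\chi_VP\chi_W\|_2^2\le C\sum c_j^2<\infty$. The proof of Lemma 4.1 uses only countably many cones, so its conclusions hold almost surely.

Next, $\mathbb E\,\kappa_j(u)\kappa_k(u)\le2^{-j-k}c_jc_k$. Replace $2^{-j-k}c_jc_k$ by $\kappa_j(u)\kappa_k(u)$, term by term, in (5.3) and in $E_N$. The resulting sums are almost surely finite. By Fatou's lemma, the modified $E_N$ almost surely have lower limit $0$. These are the only properties of $P$ used in the proof of Theorem 5.4. $\square$

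## 6. Switch functions

Let $\eta,\xi:\mathbb R\to[0,1]$ be Borel functions that equal $0$ on $(-\infty,-a)$ and $1$ on $(a,\infty)$, for some $a>0$. Let $0<\theta<\pi$. The switch functions of [19] are
$$f_1(z)=\eta(\mathrm{Re}\,z),\qquad f_2(z)=\xi(\mathrm{Re}(e^{-i\theta}z)).$$
For these no monotonicity of the profile is needed.

**Theorem 6.1.** *Let $f_1,f_2$ be switch functions, and suppose that $P$ has a profile $(c_j)$ tending to $0$.*

(1) *The essential spectrum of $T_F$ lies in $\partial S$, and $\mathrm{index}(T_F-\lambda)=n(P)$ for $\lambda\in S\setminus\partial S$.*

(2) *If $[T_{f_1},T_{f_2}]$ is in the trace class, then the principal function is $n(P)\chi_S$, and $\sigma_{\rm Hall}(P)=n(P)/2\pi$.*

(3) *If $\sum c_j<\infty$, then $[T_{f_1},T_{f_2}]$ is in the trace class.*

*Proof.* The symbol $F$ is polygonal, with directions $-i,\,-ie^{i\theta},\,i,\,ie^{i\theta}$ and vertices $1,\,1+i,\,i,\,0$. So (1) follows from Proposition 4.3, and (2) follows from (5.1) and (5.2).

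For (3), suppose that $a_F(u;r,s)\ne0$. Then one of $f_1,f_2$ is nonconstant on $B(u,r)$, and the other is nonconstant on $B(u,s)$. So $u$ lies in one of two parallelograms, each cut out by transversal strips of widths $O(r)$ and $O(s)$. Thus $\mathcal A_F(r,s)\le Crs$, and Proposition 3.2 applies. $\square$

This answers the question in [17]. Since $\gamma_N$ winds once around $\partial S$ for large $N$, we have $\deg_F=\chi_S$. So Theorem 5.5 gives the same principal function in a mobility gap. Comparing (2) with [19, Theorem 8.1] recovers the known value
$$n(P^{(\ell)})=-(\ell+1).\tag{6.1}$$

**Remark.** Let $F=\chi_X+i\chi_Y$ for Borel sets $X,Y$. Suppose that the number of $u$ for which $B(u,r)$ meets all of $X,X^c,Y,Y^c$ is bounded by a polynomial in $r$. Then $F$ has polynomially bounded area, and $\gamma_N\subset\partial S$ for large $N$. For rapidly decaying $P$, the principal function is therefore $n(P)\chi_S$ times the winding number of $\gamma_N$ around the centre of $S$. This refines the planar trace formulas of [7,16] to all polynomial traces.

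## 7. Symbols of order zero

Call a symbol $F$ *of order zero* if it is $C^2$ on $\mathbb C\setminus\{0\}$ and $|\nabla^mF(z)|\le C|z|^{-m}$ for $m=1,2$. For $u\in\Gamma\setminus\{0\}$ and all $z\in\mathbb C$ we then have
$$F(z)-F(u)=L_u(z-u)+O(|z-u|^2/|u|^2),\qquad\|L_u\|\le C/|u|,\tag{7.1}$$
where $L_u$ is the differential of $F$ at $u$. This is Taylor's formula when $|z-u|\le|u|/2$, and it follows from the boundedness of $F$ otherwise.

Since $|\nabla J_F|\le C|z|^{-3}$, the Jacobian is integrable on $\{|z|>1\}$ if and only if $\sum_{u\ne0}|J_F(u)|<\infty$.

**Lemma 7.1.** *If $F$ is of order zero and $J_F$ is integrable on $\{|z|>1\}$, then $\mathcal A_F(r,s)\le Crs$.*

*Proof.* Let $r\le s$. On $B(u,r)$ we have $|F-F(u)|\le C\min\{1,r/|u|\}$. Hence the terms with $|u|_\infty\le2s$ contribute at most $Crs$. For $|u|_\infty>2s$, (7.1) gives
$$a_F(u;r,s)\le2rs|J_F(u)|+Crs^2|u|^{-3}.$$
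Finally, $\sum_{|u|_\infty>2s}|u|^{-3}\le C/s$. $\square$

**Theorem 7.2.** *Suppose that $P$ has a summable profile. Let $F=\gamma\circ\Phi$, where $\gamma:\mathbb T\to\mathbb C$ is $C^2$. Then $[T_{f_1},T_{f_2}]$ is in the trace class, and the principal function is $n(P)\,\mathrm{wind}(\gamma,\cdot)$. In particular, for $P=P^{(\ell)}$ and every $\ell\ge0$,*
$$\mathrm{tr}[p(T_{\mathrm{Re}\,\Phi},T_{\mathrm{Im}\,\Phi}),q(T_{\mathrm{Re}\,\Phi},T_{\mathrm{Im}\,\Phi})]=\frac{\ell+1}{2\pi i}\int_{|z|<1}\{p,q\}\,dA.$$

*Proof.* The symbol is of order zero, and $J_F=0$ away from the origin. So Lemma 7.1 and Proposition 3.2 give the trace class membership. The curve $\gamma$ is a null set, so (4.2) and (5.2) give the principal function. For the last assertion use (6.1). $\square$

This solves Problem 9.2 of [19].

**Remark.** Let $t=\log(1+|z|^2)$ and $F=\cos t+i\cos(\sqrt2\,t)$. This symbol is of order zero with $J_F=0$, so Theorem 5.4 applies. On the Fock space the normalized reproducing kernels $k_z$ satisfy $\|(T_F-F(z))k_z\|\to0$ as $z\to\infty$. Hence the essential spectrum of $T_F$ contains a full square, and (5.2) alone cannot determine the principal function.

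**Theorem 7.3.** *Let $P$ be rapidly decaying with $n(P)\ne0$, and let $F$ be of order zero. Then $[T_{f_1},T_{f_2}]$ is in the trace class if and only if $J_F$ is integrable on $\{|z|>1\}$. If this holds and $F\in C^1(\mathbb C)$, then*
$$\mathrm{tr}[T_{f_1},T_{f_2}]=\frac{-n(P)}{2\pi i}\int J_F\,dA.$$

*Proof.* Sufficiency and the formula follow from Lemma 7.1, Theorem 5.4 and Lemma 2.3. Assume conversely that $PD(F)$ is in the trace class.

Let $D_u(F)=\sum_{j,k}D_{u,j,k}(F)$. Let $Z_u$ be the same sum for the identity map $z\mapsto z$; it converges by Lemma 3.1 and rapid decay. Since $D_{u,j,k}\chi_{Q_v}=0$ unless $Q_v$ meets $B(u,2^k)$, we have
$$\|Z_u\chi_{Q_v}\|_1\le C(1+|u-v|)^{-10}.\tag{7.2}$$
Put $J(u)=J_F(u)$ for $u\ne0$, and $J(0)=0$. By (7.1), (3.2) and bilinearity,
$$\|D_u(F)-J(u)Z_u\|_1\le C(1+|u|)^{-3}.$$
Hence the weak sum $Y=\sum_uJ(u)PZ_u$ is in the trace class.

Tile the plane by squares $\Omega$, each a union of $L^2$ cells. Put $m(\Omega)=\sum_u\mathrm{tr}(PZ_u\chi_\Omega)$. We claim that, uniformly in $\Omega$,
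$$m(\Omega)=\frac{-n(P)}{2\pi i}L^2+O(L).\tag{7.3}$$

Let $G$ be the nearest-point map of $\mathbb C$ onto $\overline\Omega$. Then $a_G(u;r,s)\le2rs$. If $2^j$ and $2^k$ are less than the $|\cdot|_\infty$-distance from $u$ to $\partial\Omega$, then $D_{u,j,k}(G)$ equals the corresponding term of $Z_u$ when $u\in\Omega$. When $u\notin\Omega$ it vanishes, because one coordinate of $G$ is constant on the squares involved. By rapid decay,
$$\sum_u\|D_u(G)-\chi_\Omega(u)Z_u\|_1=O(L).$$
The symbol $G$ has polynomially bounded area, and $\deg_G=\chi_\Omega$. So Theorem 5.4 gives
$$\sum_{u\in\Omega}\mathrm{tr}(PZ_u)=\frac{-n(P)}{2\pi i}L^2+O(L).$$
By (7.2), the left-hand side differs from $m(\Omega)$ by $O(L)$. This proves (7.3).

Fix $L$ so large that $|m(\Omega)|\ge1$ for all $\Omega$. For $v\ne0$ we have $|J(u)-J(v)|\le C|u-v|^3/|v|^3$. Together with (7.2), this gives
$$\mathrm{tr}(Y\chi_\Omega)=J(v)m(\Omega)+O(|v|^{-3})\qquad(v\in\Omega\cap\Gamma,\ v\neq 0).$$
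Since $\sum_\Omega|\mathrm{tr}(Y\chi_\Omega)|\le\|Y\|_1$, we conclude that $\sum_v|J(v)|<\infty$. $\square$

## 8. Sharpness

Our examples act on $L^2(\mathbb C)$. Most of them are built from three-dimensional blocks, in which Lemma 3.1 is attained up to a constant.

**Lemma 8.1.** *On $\mathbb C^3$, let $f_1,f_2$ be real diagonal matrices with $f_1+if_2=\mathrm{diag}(p_0,p_1,p_2)$. Let $\psi=(x_0,x_1,x_2)$ be a real unit vector, and let $P=1-\psi\otimes\psi$. Then*
$$\|[Pf_1P,Pf_2P]\|_1=2|x_0x_1x_2|\,|(p_1-p_0)\wedge(p_2-p_0)|.$$

*Proof.* Put $y_i=Pf_i\psi$. The commutator equals $y_2\otimes y_1-y_1\otimes y_2$. Its trace norm is twice the area of the parallelogram spanned by the real vectors $y_1,y_2$. That area is $|\det(\psi,f_1\psi,f_2\psi)|$. $\square$

**Theorem 8.2.** *For $F\in L^\infty(\mathbb C)$, the following are equivalent.*

(1) *$[T_{f_1},T_{f_2}]$ is in the trace class for every rapidly decaying projection on $L^2(\mathbb C)$.*

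(2) *$F$ agrees a.e. with a symbol of polynomially bounded area.*

*Proof.* Theorem 5.4 shows that (2) implies (1). For the converse, choose a Borel representative whose values on each cell belong to its essential range on that cell. Suppose that its area is not polynomially bounded.

We choose increasing integers $r_m\ge2$ and finite sets $U_m\subset\Gamma$, $m\ge1$, such that all the squares $B(u,r_m+1)$, $u\in U_m$, are disjoint, and
$$\sum_{u\in U_m}a_F(u;r_m,r_m)\ge r_m^{2m}.\tag{8.1}$$
Suppose that the earlier squares lie in $B(0,R)$. There are arbitrarily large $r>R$ with $\mathcal A_F(r,r)\ge r^{2m+3}$. The points with $|u|_\infty\le R+r+1$ contribute $O(r^2)$ to this sum. The others fall into $(2r+3)^2$ cosets of $(2r+3)\Gamma$. For large $r$, a finite subset of one coset satisfies (8.1) with $r_m=r$. We discard the points where $a_F(u;r_m,r_m)=0$.

For $u\in U_m$, our choice of representative provides three disjoint sets of positive measure, each inside a single cell contained in $B(u,r_m+1)$, on which the means $p_0,p_1,p_2$ of $F$ satisfy
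$$|(p_1-p_0)\wedge(p_2-p_0)|\ge\tfrac12a_F(u;r_m,r_m).$$
Let $e_0,e_1,e_2$ be their normalized indicator functions. With $\varepsilon=r_m^{-m}$, put
$$\psi=\sqrt{1-2\varepsilon^2}\,e_0+\varepsilon e_1+\varepsilon e_2,\qquad P_u=\sum_{i=0}^2e_i\otimes e_i-\psi\otimes\psi.$$
Let $P$ be the sum of all the $P_u$.

Each cell meets the support of at most one $P_u$, so $\kappa_0\le\sqrt2$. Moreover, $\|P_u-e_1\otimes e_1-e_2\otimes e_2\|_2\le C\varepsilon$. So for $j\ge1$ and a cell $Q_v$ meeting the support of $P_u$, we have $\kappa_j(v)\le Cr_m^{-m}$, and $\kappa_j(v)=0$ if $2^j>8r_m$. Thus $P$ is rapidly decaying.

The compression of $M_F$ to the span of $e_0,e_1,e_2$ is $\mathrm{diag}(p_0,p_1,p_2)$. By Lemma 8.1, the commutator is a direct sum of blocks with trace norms at least $\frac12r_m^{-2m}a_F(u;r_m,r_m)$. By (8.1), their sum is infinite. So (1) fails. $\square$

For a positive non-increasing function $\rho$ on $[0,\infty)$, let $\mathcal P(\rho)$ be the set of projections on $L^2(\mathbb C)$ with kernel $O(\rho(|z-w|))$.

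**Theorem 8.3.** *Let $f_1,f_2$ be the indicator functions of the right and upper half-planes.*

(1) *The essential spectrum of $T_F$ lies in $\partial S$ for all $P\in\mathcal P(\rho)$ if and only if $r^2\rho(r)\to0$.*

(2) *$[T_{f_1},T_{f_2}]$ is in the trace class for all $P\in\mathcal P(\rho)$ if and only if $\int_0^\infty r\rho(r)\,dr<\infty$.*

(3) *For $\rho(r)=(1+r)^{-2}$, there is a $P\in\mathcal P(\rho)$ for which $[T_{f_1},T_{f_2}]$ has rank one and $2\pi i\,\mathrm{tr}[T_{f_1},T_{f_2}]=\pi/8$.*

*Proof.* Sufficiency in (1) and (2) follows from (2.1) and Theorem 6.1.

(1) Suppose that $r_m^2\rho(r_m)\ge\delta>0$, where $r_{m+1}\ge2r_m>0$. Let $P$ project onto the closed span of the indicator functions of the annuli $\{r_m/4\le|z|<r_m/2\}$. On the $m$-th annulus the kernel is at most $Cr_m^{-2}\le C\delta^{-1}\rho(|z-w|)$. So $P\in\mathcal P(\rho)$. But $T_F$ is the scalar $(1+i)/2$ on an infinite-dimensional space.

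(2) Suppose that the integral diverges. For $L=2^j$, $j\ge0$, put
$$\varepsilon_j=\min\{1/2,\,L\rho(5L)\},\qquad W_j=[L,2L)\times[-2L,-L).$$
For each integer $t\in[L,2L)$, let $e_t^+$ and $e_t^-$ be the indicator functions of $[0,1)\times[t,t+1)$ and $[-1,0)\times[t,t+1)$. Define
$$\phi_t(z)=L^{-1}e^{2\pi it\lfloor\mathrm{Re}\,z\rfloor/L}\chi_{W_j}(z),\qquad \psi_t=\sqrt{(1-\varepsilon_j^2)/2}\,(e_t^++e_t^-)+\varepsilon_j\phi_t.$$
The functions $e_t^\pm,\phi_t$, $t\ge1$, are orthonormal. Let $\Pi$ project onto the functions that are constant on each square $u+[0,1)^2$, $u\in\Gamma$. Put $P=\Pi-\sum_t\psi_t\otimes\psi_t$.

The kernel of $P$ is bounded. For $|z-w|>3$ it vanishes unless, for some $j$, one of the points lies in $W_j$ and the other lies in $W_j$ or in the support of some $e_t^\pm$ with $L\le t<2L$. In that case $|z-w|\le5L$, and the kernel is at most $\varepsilon_j/L\le\rho(5L)$. Hence $P\in\mathcal P(\rho)$.

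The span of $e_t^+,e_t^-,\phi_t$ reduces both $P$ and $M_F$, and $F$ takes the values $1+i,\ i,\ 1$ on these three functions. By Lemma 8.1, the commutator has trace norm $(1-\varepsilon_j^2)\varepsilon_j$ on this span. Therefore
$$\|[T_{f_1},T_{f_2}]\|_1\ge\frac34\sum_j\min\{2^{j-1},\,4^j\rho(5\cdot2^j)\}=\infty.$$

(3) Write $F=\frac{1+i}2(1+h)$, where $h$ takes the values $1,i,-1,-i$ on the four quadrants. Let $\alpha_j$ be the normalized indicator function of $\{2^j\le|z|<2^{j+1}\}$, and put
$$\psi_j=2^{-1/2}(\alpha_j+\bar h\alpha_{j+1}),\qquad j\ge0.$$
Both $h$ and $h^2$ have mean zero on each annulus. Hence the $\psi_j$ are orthonormal, and $\langle h\psi_j,\psi_k\rangle$ equals $1/2$ if $k=j+1$ and $0$ otherwise.

Let $P=\sum_j\psi_j\otimes\psi_j$. Its kernel is $O((1+|z-w|)^{-2})$. Moreover $T_F=\frac{1+i}2(1+\frac12V)$, where $V$ is the unilateral shift $\psi_j\mapsto\psi_{j+1}$. Thus
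$$2i[T_{f_1},T_{f_2}]=[T_F^*,T_F]=\tfrac18\,\psi_0\otimes\psi_0.\qquad\square$$
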